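# Superexponentially many incommensurable hyperbolic manifolds with the same Dirichlet domain

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ivanšić proved that arbitrarily many non-homeomorphic cusped hyperbolic 4-manifolds can share a fundamental polyhedron. We prove that for every $n\ge3$ and every large $V$, a single convex polyhedron of volume at most $V$ is the Dirichlet domain, with the same centre, of $V^{cV}$ pairwise incommensurable hyperbolic $n$-manifolds. The manifolds can be taken closed or cusped. For $n\ge4$ this rate is optimal up to the constant $c$.

## 1. Introduction

### Previous results

Arbitrarily many non-homeomorphic hyperbolic 3-manifolds can share a fundamental polyhedron. This is due to Wielenberg [W] in the cusped case and to Apanasov and Gutsul [AG] in the closed case; see also Vesnin [V]. Ivanšić [I, Theorem A] proved the same for cusped 4-manifolds. He obtains $j+1$ manifolds from a convex polyhedron of volume $8\pi^2j/3$, so his lower bound is linear in the volume.

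Much more is known if only the volume is prescribed.

* Burger, Gelander, Lubotzky and Mozes [BGLM] showed that for $n\ge4$ and large $V$, the number of hyperbolic $n$-manifolds of volume at most $V$ lies between $V^{aV}$ and $V^{bV}$, for constants $a,b>0$.
* Gelander and Levit [GL] proved a lower bound of the same form for commensurability classes, both closed and cusped.
* In dimension 3, Millichap [Mi] constructed $V^{V/8}$ manifolds of volume exactly $V$, for a sequence of $V$ tending to infinity.

These counting theorems do not provide a common convex fundamental polyhedron. I know of no earlier result giving even unboundedly many manifolds with a common convex fundamental polyhedron in every dimension.

### The result

The *Dirichlet domain* of a torsion-free lattice $\Gamma$ at $o\in\mathbb H^n$ is
$$\{x\in\mathbb H^n:\operatorname{dist}(x,o)\le \operatorname{dist}(x,\gamma o)\text{ for all }\gamma\in\Gamma\}.$$
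It is a finite-sided convex fundamental polyhedron whose sides are paired by elements of $\Gamma$ [R]. Two lattices are *commensurable* if one shares a finite-index subgroup with a conjugate of the other in $\operatorname{Isom}(\mathbb H^n)$.

**Theorem.** *For every $n\ge3$ there are $c>0$ and $V_0$ with the following property. For every $V\ge V_0$ there are a compact convex polyhedron $P\subset\mathbb H^n$ of volume at most $V$, a point $o\in P$, and at least $V^{cV}$ torsion-free lattices in $\operatorname{Isom}^+(\mathbb H^n)$ such that:*

1. *$P$ is the Dirichlet domain at $o$ of each of these lattices;*
2. *the lattices are non-arithmetic and pairwise incommensurable.*

*The same holds with $P$ non-compact, finite-sided and of volume at most $V$.*

By Mostow–Prasad rigidity the quotient manifolds are pairwise non-homeomorphic. The Theorem therefore strengthens Ivanšić's in four ways.

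* It covers all dimensions $n\ge3$, and closed as well as cusped manifolds.
* The shared polyhedron is a Dirichlet domain with a common centre.
* No two of the manifolds have a common finite cover.
* The number of manifolds is $V^{cV}$.

The upper bound of [BGLM] shows that the last point is sharp for $n\geq 4$.

**Corollary.** *Let $n\ge4$. Let $f_n(V)$ be the largest number of non-homeomorphic hyperbolic $n$-manifolds sharing a convex fundamental polyhedron of volume at most $V$. Then $\log f_n(V)\asymp V\log V$. This remains true if one counts only closed, or only cusped, pairwise incommensurable manifolds sharing a Dirichlet domain.*

### Idea of the proof

Suppose that the boundary components of a manifold are glued in pairs by isometries preserving the distance to a base point. Then the Dirichlet domain does not depend on the pairing (Lemma 1). The main step is to build a manifold with $2m$ boundary components carrying exactly the same distance function, with volume only polynomial in $m$ (§§3–4). We attach identical large pieces to these components, which gives $V^{cV}$ admissible pairings (§5). Any two pairings differ by a rotation of infinite order, and this forces the commensurability classes in the family to be small (§6).

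Gluing arithmetic pieces along geodesic hypersurfaces goes back to Gromov and Piatetski-Shapiro [GPS]. The use of pieces from a single commensurability class is due to Agol [A]; see also [BT, BHW]. Obtaining factorial growth from permutations is as in [BGLM, GL].

## 2. Preliminaries

### Setting

Fix $n\ge3$. We treat two cases together:
$$(k,\mathcal O,\delta)=(\mathbb Q(\sqrt2),\mathbb Z[\sqrt2],\sqrt2)\ \text{ (compact case)},\qquad (k,\mathcal O,\delta)=(\mathbb Q,\mathbb Z,2)\ \text{ (cusped case)}.$$
Give $\mathbb R^{n+1}$, with basis $e_0,\dots,e_n$, the form
$$\langle x,y\rangle=-\delta x_0y_0+x_1y_1+\dots+x_ny_n.$$
Put $\mathbb H^n=\{x:\langle x,x\rangle=-1,\ x_0>0\}$ and $o=e_0/\sqrt\delta$. Let $H$ be the hyperplane $\{x_1=0\}$. Isometries are regarded as matrices, and $B(x,r)$ denotes a closed ball.

Let $\Lambda$ be the group of orientation-preserving isometries with entries in $\mathcal O$, and let $\Lambda(N)$ be its principal congruence subgroup of level $N$. We use the following standard facts.

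* $\Lambda$ is an arithmetic lattice of simplest type. The group $\Lambda(N)$ has index at most $N^{2(n+1)^2}$ and is torsion-free for $N\ge3$.
* If a hyperplane has a normal vector in $k^{n+1}$, its stabilizer in $\Lambda(N)$ acts on it as a lattice.
* In the compact case all these lattices are cocompact. In the cusped case their cusp points are the rational isotropic lines in the relevant subspace. In particular, $e_0+e_2+e_3$ gives a cusp point of the stabilizer of $H$.

Let $(a,b)=(3+2\sqrt2,\,2+2\sqrt2)$ in the compact case and $(a,b)=(3,2)$ in the cusped case. Then $a^2-\delta b^2=1$, so
$$t:(x_0,x_1,x_2,\dots,x_n)\mapsto(ax_0+bx_1,\ \delta bx_0+ax_1,\ x_2,\dots,x_n)$$
belongs to $\Lambda$. It is a translation, of length $\lambda>0$ say, along the geodesic through $o$ perpendicular to $H$, towards $x_1>0$.

Besides standard facts, we use three published theorems.

**(T1)** (Bergeron–Haglund–Wise [BHW, Theorem 1.4].) An arithmetic hyperbolic lattice of simplest type virtually retracts onto its geometrically finite subgroups. That is, each such subgroup is a retract of a finite-index subgroup containing it.

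**(T2)** (Margulis [Ma].) The commensurator in $\operatorname{Isom}(\mathbb H^n)$ of a non-arithmetic lattice is a lattice.

**(T3)** (Świerczkowski [S].) Two rotations of $\mathbb R^3$ through the angle $\arccos(3/5)$ about perpendicular axes freely generate a free group.

### Pieces

A *piece* is a connected, complete, finite-volume hyperbolic $n$-manifold with totally geodesic boundary of finite volume. Its universal cover is a convex subset of $\mathbb H^n$ bounded by disjoint hyperplanes, called *walls*.

A connected manifold obtained from finitely many pieces by isometrically gluing boundary components in pairs is again a piece. Only completeness needs comment. A cusp cross-section that meets the boundary is a flat interval bundle, with one boundary component or two isometric ones. Truncate each such cusp where these components have $(n-2)$-volume equal to a fixed small number. Since $n\ge3$, the truncations match under every gluing. The result is thus a compact set together with finitely many complete cusps.

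We will repeatedly use the following observation.

**(L)** A continuous function on a glued manifold that is 1-Lipschitz on each piece is 1-Lipschitz. If it vanishes at a point, it is a lower bound for the distance to that point.

**Lemma 1.** *Let $X=\widetilde X/\Gamma_X$ be a piece, with $o$ in the interior of $\widetilde X$, and let $\bar o\in X$ be the image of $o$. Let $M=\mathbb H^n/\Gamma$ be obtained by gluing all boundary components of $X$ in pairs, by isometries that preserve the function $\operatorname{dist}_X(\bar o,\cdot)$. Normalize $\Gamma$ so that $\widetilde X\subset \mathbb H^n$ lifts $X\to M$. Then the Dirichlet domain of $\Gamma$ at $o$ is*
$$P=\{x\in\widetilde X:\operatorname{dist}(x,o)=\operatorname{dist}(x,\Gamma_Xo)\}.$$
*In particular, it does not depend on the gluing.*

*Proof.* The function $\operatorname{dist}_X(\bar o,\cdot)$ descends to $M$. By (L) it is at most $\operatorname{dist}_M(\bar o,\cdot)$, and the reverse inequality is clear. Hence $\operatorname{dist}(x,\Gamma o)=\operatorname{dist}(x,\Gamma_Xo)$ for $x\in\widetilde X$. So $P$ is a closed subset of the Dirichlet domain $P'$ of $\Gamma$.

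Since $P$ maps onto $X$, we have $\operatorname{vol}P\ge\operatorname{vol}X=\operatorname{vol}P'$. Thus $P'\setminus P$ is a relatively open subset of $P'$ of volume zero. As $P'$ is the closure of its interior, $P=P'$. ∎

### Separating hyperplanes

The next lemma is a quantitative form of the Margulis–Vinberg lemma; compare [BT, Lemma 3.1].

**Lemma 2.** *Let $d$ be a positive integer. Let $H_1,\dots,H_r$ be hyperplanes with unit normals $\nu_i\in d^{-1}\mathcal O^{n+1}$, such that $|\langle\nu_i,\nu_j\rangle|>1$ for $i\ne j$. Let $Q\ge3$ be an integer with $Q\ge2|\langle\nu_i,\nu_j\rangle|$ for all $i,j$. Then the $\Lambda(Qd^2)$-translates of the $H_i$ form a locally finite family, and for $\gamma\in\Lambda(Qd^2)$:*

(a) *if $\gamma H_i$ meets $H_j$, then $i=j$ and $\gamma\nu_i=\nu_i$;*

(b) *if $\gamma H_i\ne H_i$, then $\cosh\operatorname{dist}(o,\gamma H_i)\ge Q-\cosh\operatorname{dist}(o,H_i)$.*

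*Proof.* Let $z$ be either $\langle\gamma\nu_i-\nu_i,\nu_j\rangle$ or a coordinate of $\gamma\nu_i-\nu_i$. Then $z\in Q\mathcal O$. We claim that $z=0$ or $|z|\ge Q$.

This is clear when $k=\mathbb Q$. When $k=\mathbb Q(\sqrt2)$, the Galois conjugate form $\sqrt2x_0^2+x_1^2+\dots+x_n^2$ is positive definite, and conjugates of unit vectors are unit vectors for it. So the conjugate of $z$ has absolute value at most $2<Q$. If $z\neq 0$, the norm of $z/Q$ is a nonzero integer, and the claim follows.

(a) The claim gives $|\langle\gamma\nu_i,\nu_j\rangle|\ge|\langle\nu_i,\nu_j\rangle|\ge1$. Hence $\gamma H_i$ and $H_j$ can meet only if $\gamma\nu_i=\pm\nu_j$, which forces $i=j$. The minus sign would give $z=-2$, which is excluded.

(b) Every coordinate of a unit normal to a hyperplane $W$ has absolute value at most $\cosh\operatorname{dist}(o,W)$. Apply the claim to a nonzero coordinate of $\gamma\nu_i-\nu_i$.

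The same argument shows that any two distinct vectors in the orbit of $\nu_i$ differ by at least $Q$ in some coordinate. This gives local finiteness. ∎

## 3. A fixed piece

We call a group of isometries *Zariski dense* if its real Zariski closure has Lie algebra $\mathfrak{so}(n,1)$.

**Proposition 3.** *There are an integer $N_0\ge3$ and a piece $A=C/\Delta$, with $\Delta<\Lambda(N_0)$ and $C\subset\{x_1\ge0\}$, having the following properties. The hyperplane $H$ is a wall of $C$, and $C$ has a wall $H'$ that is not a $\Delta$-translate of $H$. Writing $J$ and $J'$ for the stabilizers of $H$ and $H'$ in $\Delta$:*

(i) *$J$ is the full stabilizer of $H$ in $\Lambda(N_0)$, and there is a retraction $\rho:\Delta\to J$ whose kernel $G$ contains $J'$;*

(ii) *there is a compact set $K\subset C$ such that every geodesic segment from $H'$ to a $\Delta$-translate of $H$ meets $GK$;*

(iii) *$G$ is Zariski dense;*

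(iv) *$A$ is compact in the compact case, and $\Sigma:=H'/J'$ is non-compact in the cusped case.*

*Proof.* Take $N_0\ge 2\cosh\lambda$, so that Lemma 2 applies to $e_1$ and $te_1$ with $d=1$ and $Q=N_0$. Let $J_0$ and $J_1=tJ_0t^{-1}$ be the stabilizers of $H$ and $tH$ in $\Lambda(N_0)$.

Let $q$ be the midpoint of $[o,to]$. The perpendicular bisector of this segment bounds closed half-spaces $U_0\supset H$ and $U_1\supset tH$. Let $D_0,D_1$ be the Dirichlet domains of $J_0,J_1$ in $\mathbb H^n$ at $q$.

The domain $D_0$ is the preimage, under orthogonal projection to $H$, of the Dirichlet domain of $J_0$ in $H$ at $o$. It is therefore finite-sided. The projection of $U_1$ to $H$ is bounded, so for large $N_0$ we have $U_1\subset\operatorname{int}D_0$. Likewise $U_0\subset\operatorname{int}D_1$. Fix such an $N_0$. By Klein's combination theorem, $\langle J_0,J_1\rangle=J_0*J_1$, with finite-sided Dirichlet domain $D_0\cap D_1$. Hence this group is geometrically finite.

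By (T1) there are a finite-index subgroup $\Lambda_1<\Lambda(N_0)$ and a retraction $\pi:\Lambda_1\to J_0*J_1$. Let $\rho_0:\Lambda_1\to J_0$ be $\pi$ followed by the projection that kills $J_1$.

By Lemma 2, the $\Lambda_1$-translates of $H$ (type 0) and of $tH$ (type 1) form a locally finite family of disjoint hyperplanes, and no hyperplane has both types. They cut $\mathbb H^n$ into closed chambers. Since the adjacency graph of the chambers is connected, some chamber $C$ has walls of both types. After translating by $\Lambda_1$, we may assume that $H$ is a wall of $C$. Let $H'$ be a wall of $C$ of type 1.

Put $\Delta=\operatorname{Stab}_{\Lambda_1}(C)$ and $\rho=\rho_0|_\Delta$. By Lemma 2(a), the stabilizer of a wall preserves both of its sides. So $J=J_0$, and $J'$ is a $\Lambda_1$-conjugate of $J_1$. This proves (i) and (iv).

*Proof of (iii).* Take $1\ne j\in J$. Then $j\notin J'$, so $jH'\ne H'$. The group $G$ contains $J'$ and $jJ'j^{-1}$. By Borel density, the Lie algebra of its Zariski closure contains two distinct copies of the maximal subalgebra $\mathfrak{so}(n-1,1)$. It is therefore $\mathfrak{so}(n,1)$.

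*Proof of (ii).* In the compact case, choose a compact $K\subset H'$ with $J'K=H'$.

In the cusped case, let $\mathcal V$ be the set of primitive integral isotropic vectors with $x_0>0$ in the linear span of $H'$. It consists of finitely many $J'$-orbits. For $v\in\mathcal V$, let $\Theta_v$ be its stabilizer in $\Lambda_1$.

We claim that $\rho_0(\Theta_v)=1$. The group $\Theta_v$ has an abelian subgroup $\Theta'$ of finite index, and $\Theta'$ contains a nontrivial element $\theta\in J'$. Then $\pi(\theta)$ is a nontrivial element of a conjugate of the free factor $J_1$. Its centralizer in $J_0*J_1$ lies in that conjugate, so $\rho_0(\Theta')=1$. Since $J_0$ is torsion-free, the claim follows.

The map $\rho_0$ is injective on every $\Lambda_1$-conjugate of $J_0$. By the claim, $v$ is not a cusp point of any such conjugate. Hence the integer $\langle v,\gamma e_1\rangle$ is nonzero for all $\gamma\in\Lambda_1$. For $x\in\gamma H$ we have $|\langle x,v\rangle|\ge|\langle v,\gamma e_1\rangle|\ge1$. Thus the horoball
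$$B_v=\{x:|\langle x,v\rangle|<1/2\}$$
misses every wall of type 0.

The set $H'\setminus\bigcup_vB_v$ is compact modulo $J'$. The group $\Theta_v$ acts cocompactly on $\partial B_v$ and permutes the locally finite family of chambers. So $C\cap\partial B_v$ is compact modulo $\Delta\cap\Theta_v$, which lies in $G$. We can therefore choose a compact $K\subset C$ such that $GK$ contains $H'\setminus\bigcup_v B_v$ and all the sets $C\cap\partial B_v$.

A segment as in (ii) lies in $C$. It either starts outside all the $B_v$, or starts in some $B_v$ and must leave it. In both cases it meets $GK$.

Finally, if $C\subset\{x_1\le0\}$, conjugate everything by the reflection in $H$. This reflection normalizes $\Lambda(N_0)$ and centralizes $J$. ∎

Fix these data. From now on, a *constant* depends only on them.

For a finite-index subgroup $I<J$, put
$$A(I)=C/\rho^{-1}(I).$$
This is a cover of $A$ of degree $[J:I]$. The wall $H$ gives a boundary component $H/I$. Since $J'\subset G$, the wall $H'$ gives a boundary component equal to $\Sigma$. Since $G$ is normal, the full preimage of $\Sigma\subset A$ has $[J:I]$ components.

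Choose $R_0>0$ with $K\subset B(o,R_0)$, and put $R_1=R_0+1$. Define
$$F=\{h\in\Delta: hK\cap B(o,R_1)\ne\emptyset\}\ \cup\ \{h\in G: hH\cap B(o,R_1)\ne\emptyset\}.$$
This set is finite, because $\Delta$ is discrete, the walls are locally finite, and $G\cap J=1$. Put
$$R=R_1+\max_{h\in F}\operatorname{dist}(o,ho).$$
Choose a multiple $Q_0$ of $N_0$ such that $\rho(F)\cap\Lambda(Q_0)=\{1\}$.

For $L>0$ let $p=(\cosh L)\,o-(\sinh L)\,e_1$. This point lies at distance $L$ from $H$, on the side opposite to $C$. If $z\in\mathbb H^n$ has $z_1\ge0$, then
$$\cosh\operatorname{dist}(p,z)=\cosh L\,\cosh\operatorname{dist}(o,z)+z_1\sinh L\ \ge\ \cosh L\,\cosh\operatorname{dist}(o,z).$$
Since $\cosh(L+R_0)\le e^{R_0}\cosh L$ and $e^{R_0}\le\cosh R_1$, it follows that
$$\{x_1\ge0\}\cap B(p,L+R_0)\subset B(o,R_1).\tag{1}$$

Define
$$\varphi(x)=\operatorname{dist}(x,Gp)\qquad(x\in H').$$
As $J'\subset G$, we may regard $\varphi$ as a function on $\Sigma$.

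**Lemma 4.** *Let $I<J\cap\Lambda(Q_0)$ have finite index. Then $\operatorname{dist}(x,\rho^{-1}(I)p)=\varphi(x)$ for all $x\in H'$. In particular, $\varphi$ is the restriction to $\Sigma$ of a 1-Lipschitz function on $A(I)$.*

*Proof.* Let $\eta p$, with $\eta\in\rho^{-1}(I)$, be a point of the orbit nearest to $x$. The segment $[x,\eta p]$ crosses $\eta H$. By Proposition 3(ii), it contains a point $z=hy$ with $h\in G$ and $y\in K$. The point $\eta p$ is also a nearest orbit point to $z$, so
$$\operatorname{dist}(z,\eta p)\le\operatorname{dist}(z,hp)=\operatorname{dist}(y,p)\le L+R_0.$$
By (1), the point $\eta^{-1}hy\in C$ lies in $B(o,R_1)$. Thus $\eta^{-1}h\in F$, and $\rho(\eta)^{-1}=\rho(\eta^{-1}h)\in\rho(F)\cap I=\{1\}$. Hence $\eta\in G$, which proves the equality.

The function $\operatorname{dist}(\cdot,\rho^{-1}(I)p)$ on $C$ descends to the required function on $A(I)$. ∎

## 4. Many boundary components with the same distance function

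Let $m\ge2$ be a power of 2.

### Rotations

Let $\alpha,\beta$ be the rotations of $\operatorname{span}(e_1,e_2,e_3)$ through $\arccos(3/5)$ about $e_1$ and $e_3$ respectively. Extend them by the identity on the other basis vectors. They fix $o$, and by (T3) they freely generate a free group. The stabilizer of $e_1$ in this group is abelian and contains $\alpha$, so it equals $\langle\alpha\rangle$.

Let $w_1,\dots,w_{2m}$ be the elements $w\beta$, where $w$ runs over the positive words of length $\log_2(2m)$ in $\alpha,\beta$. They lie in distinct left cosets of $\langle\alpha\rangle$. Let $r_3$ be the reflection $x_3\mapsto-x_3$, and put
$$u_i=w_i\quad(i\le m),\qquad u_i=w_ir_3\quad(i>m),\qquad d=5^{1+\log_2(2m)}\le40m^3.$$
The matrices $d\,u_i^{\pm1}$ are integral, and the vectors $u_ie_1$ are distinct. Therefore $1/d\le|u_ie_1-u_je_1|\le2$ for $i\neq j$.

### The central piece

Let $s$ be the least positive integer such that $L=s\lambda$ satisfies
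$$\cosh^2L>2d^2(1+\cosh R).$$
Then $\cosh L=O(d)$. We use this $L$ in the definitions of $p$ and $\varphi$, so that $p=t^{-s}o$. Put
$$g_i=u_it^s,\qquad H_i=g_iH,\qquad \nu_i=g_ie_1=(\sinh L)\,o+(\cosh L)\,u_ie_1.$$
Then $g_ip=o$. The point of $H_i$ nearest to $o$ is $g_io$, at distance $L$. The matrices $d\,g_i^{\pm1}$ have entries in $\mathcal O$. Moreover
$$\langle\nu_i,\nu_j\rangle=1-\tfrac12|u_ie_1-u_je_1|^2\cosh^2L.$$
For $i\ne j$ this gives $\cosh R<|\langle\nu_i,\nu_j\rangle|<2\cosh^2L$, and so $\operatorname{dist}(H_i,H_j)>R$.

Let $Q$ be the least multiple of $Q_0$ exceeding $4\cosh^2L+2\cosh(L+R)$, and put $N=Qd^2$. Then $N=O(d^4)$. By Lemma 2, the $\Lambda(N)$-translates of the $H_i$ form a locally finite family $\mathcal W$ of disjoint hyperplanes, and the $H_i$ lie in distinct orbits. Furthermore:

**(S1)** Every member of $\mathcal W$ other than $H_1,\dots,H_{2m}$ is at distance greater than $L+R$ from $o$.

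**(S2)** Every member of $\mathcal W$ other than $H_i$ is at distance greater than $R$ from $g_io$.

Here (S1) follows from Lemma 2(b). Statement (S2) follows from (S1) and the bound $\operatorname{dist}(H_i,H_j)>R$.

Let $\widetilde Y$ be the closed chamber of $\mathcal W$ containing $o$, and let $Y=\widetilde Y/\operatorname{Stab}_{\Lambda(N)}(\widetilde Y)$. No member of $\mathcal W$ is closer than $L$ to $o$, so every $H_i$ is a wall of $\widetilde Y$. These walls give $2m$ distinct boundary components $H_i/\operatorname{Stab}_{\Lambda(N)}(H_i)$ of $Y$.

### Attaching covers of $A$

Put $I_i=g_i^{-1}\operatorname{Stab}_{\Lambda(N)}(H_i)\,g_i$. Since $d\,g_i^{\pm1}$ have entries in $\mathcal O$,
$$J\cap\Lambda(Nd^2)\ \subset\ I_i\ \subset\ J\cap\Lambda(Q)\ \subset\ J\cap\Lambda(Q_0).\tag{2}$$
The isometry $g_i$ identifies the boundary component $H/I_i$ of $A(I_i)$ with the $i$-th boundary component of $Y$ above. Glue along these identifications to obtain a piece
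$$X_0=Y\cup A(I_1)\cup\dots\cup A(I_{2m}).$$
Let $\Sigma_i\subset\partial X_0$ be the copy of $\Sigma=H'/J'$ in $A(I_i)$, and let $\bar o\in Y$ be the image of $o$.

**Proposition 5.** *There is a constant $\kappa\ge2$ such that $\operatorname{vol}X_0\le m^\kappa$. For every $i$, the restriction of $\operatorname{dist}_{X_0}(\bar o,\cdot)$ to $\Sigma_i=\Sigma$ equals $\varphi$.*

*Proof.* We have $\operatorname{vol}Y\le\operatorname{vol}(\mathbb H^n/\Lambda(N))$. By (2), $\operatorname{vol}A(I_i)\le(Nd^2)^{2(n+1)^2}\operatorname{vol}A$. Both $N$ and $d$ are bounded by fixed powers of $m$, which gives the volume bound.

Write $X_0=\widetilde X_0/\Gamma_0$, with $\widetilde Y\subset\widetilde X_0\subset\mathbb H^n$. The convex set $\widetilde X_0$ is tiled by the $\Gamma_0$-translates of $\widetilde Y$, called *central tiles*, and those of the $g_iC$, called *outer tiles*. Distinct outer tiles are disjoint. The stabilizer of $g_iC$ is $g_i\rho^{-1}(I_i)g_i^{-1}$.

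Since $\rho^{-1}(I_i)=GI_i$, the walls of $g_iC$ in the interior of $\widetilde X_0$ are the hyperplanes $g_ihH$ with $h\in G$. The tile on the other side of $g_ihH$ is $g_ihg_i^{-1}\widetilde Y$.

*Step 1: the only outer tiles meeting $B(o,L+R_0)$ are $g_1C,\dots,g_{2m}C$.*

Let $z\in B(o,L+R_0)$ lie in an outer tile. By (S1), the first wall met by the segment $[o,z]$ is some $H_j$. By (1), translated by $g_j$, the rest of the segment lies in $g_jB(o,R_1)$.

Suppose that $z\notin g_jC$. Then the segment leaves $g_jC$ through a wall $g_jhH$ with $h\in G$. This wall meets $g_jB(o,R_1)$, so $h\in F$. The segment now enters the central tile $g_jhg_j^{-1}\widetilde Y$. To reach $z$, it must meet a second wall of that tile, at a point of $g_jB(o,R_1)$.

Apply $g_jh^{-1}g_j^{-1}$. We obtain a wall of $\widetilde Y$ other than $H_j$ that meets
$$g_jh^{-1}B(o,R_1)\subset B(g_jo,R).$$
This contradicts (S2).

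*Step 2: the distance function.*

Let $x\in H'$, and let $\gamma o$ be a point of $\Gamma_0o$ nearest to $g_ix$. The segment $[g_ix,\gamma o]$ leaves $g_iC$ through a wall in $g_iGH$. By Proposition 3(ii), it contains a point $z=g_ihy$ with $h\in G$ and $y\in K$.

The point $\gamma o$ is also a nearest orbit point to $z$, and $g_ihp=g_ihg_i^{-1}o$ belongs to $\Gamma_0o$. Hence
$$\operatorname{dist}(z,\gamma o)\le\operatorname{dist}(y,p)\le L+R_0.$$
So the outer tile $\gamma^{-1}g_iC$ meets $B(o,L+R_0)$. By Step 1 it equals some $g_jC$. Since it covers the piece $A(I_i)$, we have $j=i$. Thus $\gamma\in g_i\rho^{-1}(I_i)g_i^{-1}$, and
$$\operatorname{dist}(g_ix,\Gamma_0o)=\operatorname{dist}(x,\rho^{-1}(I_i)p)=\varphi(x).$$
The last equality is Lemma 4, which applies by (2). ∎

## 5. The manifolds

Let $I<J\cap\Lambda(Q_0)$ have finite index $l$ in $J$, and put $E=A(I)$. Apart from $\Sigma=H'/J'$, the piece $E$ has at least $l$ boundary components: $H/I$ and the other $l-1$ lifts of $\Sigma\subset A$. Call them $T_1,\dots,T_l$.

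For $i=1,\dots,2m$, glue a copy $E_i$ of $E$ to $X_0$ by the identity map $\Sigma\to\Sigma_i$. Call the resulting piece $Z$, and let $T_{i,b}\subset\partial Z$ be the copy of $T_b$ in $E_i$.

Let $r'$ be the reflection in $H'$, and put $f_i=g_ir'$. In the universal cover of $Z$, the tile $f_iC$ covers $E_i$. The piece $Z$ is a tree of orientable pieces, so it is orientable. We orient it from $\mathbb H^n$. The identification $E\to E_i$ then has orientation sign $\det f_i$, which is $-1$ for $i\le m$ and $+1$ for $i>m$.

Define a function $\Phi$ on $Z$ by
$$\Phi=\operatorname{dist}_{X_0}(\bar o,\cdot)\ \text{ on }X_0,\qquad \Phi(x)=\inf_{y\in\Sigma}\big(\varphi(y)+\operatorname{dist}_E(y,x)\big)\ \text{ on each }E_i=E.$$
Both formulas give $\varphi$ on $\Sigma_i$, the first by Proposition 5 and the second by the Lipschitz statement in Lemma 4. By (L), $\Phi\le\operatorname{dist}_Z(\bar o,\cdot)$. The reverse inequality follows by concatenating paths. Therefore
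$$\operatorname{dist}_Z(\bar o,\cdot)=\Phi,\ \text{ and this is the same function on every }E_i.\tag{3}$$

Let $\sigma=(\sigma_1,\dots,\sigma_l)\in\operatorname{Sym}(m)^l$. The *$\sigma$-gluing* identifies
$$T_{i,b}\ \text{ with }\ T_{m+\sigma_b(i),\,b}\qquad(1\le i\le m,\ 1\le b\le l)$$
by the identity map of $T_b$. These identifications reverse the boundary orientations, and by (3) they preserve $\Phi$.

It remains to close up the union $\partial_0$ of the other boundary components of $Z$. Let $Z'$ be a second copy of $Z$, with the opposite orientation, on which the gluing for $\sigma=(\mathrm{id},\dots,\mathrm{id})$ has been performed. Its boundary is a copy of $\partial_0$. Put $X=Z\cup_{\partial_0}Z'$, glued by the identity. If $\partial_0$ is empty, put $X=Z$.

The function $\Phi$ descends to $Z'$, and so extends to $X$. By (L) and (3), $\operatorname{dist}_X(\bar o,\cdot)=\Phi$ on $Z$. The boundary of $X$ consists exactly of the $T_{i,b}$.

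Let $M_\sigma=\mathbb H^n/\Gamma_\sigma$ be the result of the $\sigma$-gluing on $X$. We normalize as in Lemma 1, with one fixed $\widetilde X\supset\widetilde X_0$. Thus every $\Gamma_\sigma$ contains $\Gamma_0$.

**Proposition 6.** *The $(m!)^l$ groups $\Gamma_\sigma$ are torsion-free lattices in $\operatorname{Isom}^+(\mathbb H^n)$. They have the same Dirichlet domain $P$ at $o$, and*
$$\operatorname{vol}P\le2m^\kappa+4ml\operatorname{vol}A.$$
*The polyhedron $P$ is compact in the compact case and non-compact in the cusped case.*

*Proof.* Each $M_\sigma$ is connected, complete, oriented and without boundary. Its volume is at most $2\operatorname{vol}Z\le 2(m^\kappa+2ml\operatorname{vol}A)$. In the compact case all pieces are compact. In the cusped case $M_\sigma$ contains $\Sigma$ as a closed non-compact subset. The $\sigma$-gluing preserves $\operatorname{dist}_X(\bar o,\cdot)$, so Lemma 1 applies. ∎

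## 6. Commensurability

**Lemma 7.** *If $\sigma\ne\tau$, no discrete group contains both $\Gamma_\sigma$ and $\Gamma_\tau$.*

*Proof.* Choose $i,b$ such that $j=m+\sigma_b(i)$ and $j'=m+\tau_b(i)$ differ. Let $W$ be a wall of $C$ covering $T_b$, and let $r_W$ be the reflection in $W$.

In $M_\sigma$, the points $f_ix$ and $f_jx$ have the same image for every $x\in W$, and the tiles $f_iC$ and $f_jC$ approach this image from opposite sides. Hence $f_jr_Wf_i^{-1}\in\Gamma_\sigma$. Likewise $f_{j'}r_Wf_i^{-1}\in\Gamma_\tau$. A group containing both elements contains
$$f_{j'}f_j^{-1}=u_{j'}u_j^{-1}=w_{j'}w_j^{-1}.$$
This is a nontrivial element of the free group $\langle\alpha,\beta\rangle$. It has infinite order and fixes $o$, so the group is not discrete. ∎

Since $G$ is Zariski dense, it acts irreducibly on $\mathbb C^{n+1}$. By Burnside's theorem, $G$ spans the full matrix algebra over $\mathbb C$, and hence over $k$.

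**Lemma 8.** *If $m$ exceeds a constant, every $\Gamma_\sigma$ is non-arithmetic.*

*Proof.* There is a constant integer $D\ge1$ such that the $\mathcal O$-span of $G$ contains $D\cdot M_{n+1}(\mathcal O)$. Since $t\in GL_{n+1}(\mathcal O)$, the same holds for $G_s=t^sGt^{-s}$, with the same $D$. The group $\Gamma_\sigma$ contains $u_iG_su_i^{-1}$ for all $i$.

Suppose that $\Gamma_\sigma$ is arithmetic, and let $\gamma\in\Gamma_\sigma$ have eigenvalues $\mu_0,\dots,\mu_n$. The eigenvalues of $\operatorname{Ad}\gamma$ are the products $\mu_a\mu_b$ with $a<b$. By arithmeticity they are algebraic units. For distinct indices $a,b,b'$ we have $\mu_a^2=(\mu_a\mu_b)(\mu_a\mu_{b'})/(\mu_b\mu_{b'})$. So each $\mu_a$ is a unit, and $\operatorname{tr}\gamma$ is an algebraic integer.

Fix $i$ and put $u=u_1^{-1}u_i$. It follows that $\operatorname{tr}(xuyu^{-1})$ is an algebraic integer for all $x,y\in G_s$. By bilinearity, this holds for all $x,y\in D\cdot M_{n+1}(\mathcal O)$.

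Take $x$ and $y$ to be $D$ times diagonal matrix units. Since $u$ is a rational orthogonal matrix, we get $D^2u_{ab}^2\in\mathbb Z$ for $a,b\in\{1,2,3\}$. These nine entries lie in $[-1,1]$ and determine $u$. So there are at most $(2D^2+1)^9$ possibilities for $u$. The $2m$ matrices $u_1^{-1}u_i$ are distinct, hence $2m\le(2D^2+1)^9$. ∎

The next lemma uses the commutator argument of Zassenhaus and Kazhdan–Margulis.

**Lemma 9.** *There is a constant $c_0$ such that, for every lattice $\Omega<\operatorname{Isom}(\mathbb H^n)$, at most $c_0\operatorname{vol}(\mathbb H^n/\Omega)$ cosets $\Omega h$ satisfy $hGh^{-1}\subset\Omega$.*

*Proof.* Choose a finite set $S\subset G$, containing $1$, such that $S$ spans the matrix algebra and $\operatorname{Ad}(S)$ has the same linear span as $\operatorname{Ad}(G)$. Using the operator norm, choose $\varepsilon>0$ so small that every isometry $x$ with $\|x-1\|<\varepsilon$ satisfies $\log x\in\mathfrak{so}(n,1)$ and $\|gxg^{-1}-1\|<1/16$ for all $g\in S$.

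We claim that a discrete group of isometries containing $G$ has no element $x$ with $0<\|x-1\|<\varepsilon$. Otherwise, choose such an $x$ with $\|x-1\|$ minimal. For matrices within $1/2$ of the identity,
$$\|[x,y]-1\|\le8\|x-1\|\,\|y-1\|.$$
Minimality therefore forces $[x,gxg^{-1}]=1$ for all $g\in S$. So $\xi=\log x$ commutes with the span of $\operatorname{Ad}(G)\xi$. By Zariski density, this span is a nonzero ideal of the simple real Lie algebra $\mathfrak{so}(n,1)$. Thus $\xi$ is central, a contradiction.

Choose an open neighbourhood $U$ of the identity such that $\|[u,g]-1\|<\varepsilon$ for all $u\in UU^{-1}$ and $g\in S$. Choose one representative $h$ for each coset in question. We show that the sets $hU$ map injectively, with disjoint images, to $\Omega\backslash\operatorname{Isom}(\mathbb H^n)$.

Suppose that $\omega hv=h'v'$, where $h,h'$ are representatives, $\omega\in\Omega$ and $v,v'\in U$. Put $u=vv'^{-1}$, so that $h'=\omega hu$. The discrete group $h^{-1}\Omega h$ contains both $G$ and $uGu^{-1}$. Hence it contains $[u,g]$ for every $g\in S$. By the claim these commutators are trivial. So $u$ is a scalar matrix, and thus $u=1$. It follows that $v=v'$, $h=h'$ and $\omega=1$.

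Comparing Haar measures proves the lemma. ∎

**Proposition 10.** *If $m$ is as in Lemma 8, each commensurability class contains $\Gamma_\tau$ for at most $c_0\operatorname{vol}P$ values of $\tau$.*

*Proof.* Fix $\sigma$, and let $\Omega$ be the commensurator of $\Gamma_\sigma$. By Lemma 8 and (T2), $\Omega$ is a lattice. It contains $\Gamma_\sigma$, so its covolume is at most $\operatorname{vol}P$.

If $\Gamma_\tau$ is commensurable with $\Gamma_\sigma$, there is an isometry $h_\tau$ with $h_\tau\Gamma_\tau h_\tau^{-1}\subset\Omega$. Since $g_1Gg_1^{-1}\subset\Gamma_\tau$, the coset $\Omega h_\tau g_1$ is one of those counted in Lemma 9.

If $\tau$ and $\tau'$ give the same coset, then $\Gamma_\tau$ and $\Gamma_{\tau'}$ both lie in the discrete group $h_\tau^{-1}\Omega h_\tau$. By Lemma 7, $\tau=\tau'$. ∎

## 7. Proof of the Theorem

Put $l_j=[J:J\cap\Lambda(3^jQ_0)]$ for $j\ge0$. These indices tend to infinity, and $l_{j+1}/l_j\le3^{2(n+1)^2}$.

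Let $V$ be large. Let $m$ be the largest power of 2 with $m^\kappa\le V/4$. Let $l$ be the largest of the $l_j$ with $4ml_j\operatorname{vol}A\le V/2$. Such an $l$ exists because $m\le\sqrt V$. By maximality, there are constants $c_1,c_2>0$ with
$$ml\ge c_1V,\qquad m/e\ge V^{c_2}.$$

Carry out §§4–5 with this $m$ and the corresponding subgroup $I=J\cap\Lambda(3^jQ_0)$. By Proposition 6, the lattices $\Gamma_\sigma$ share a Dirichlet domain $P$ at $o$, of volume at most $V$. It is compact or non-compact according to the case chosen in §2. By Lemma 8 the lattices are non-arithmetic. By Proposition 10, the number of commensurability classes among them is at least
$$\frac{(m!)^l}{c_0V}\ \ge\ \frac{(m/e)^{ml}}{c_0V}\ \ge\ \frac{V^{c_1c_2V}}{c_0V}\ \ge\ V^{cV},$$
where $c=c_1c_2/2$ and $V$ is large. Choosing one lattice from each class completes the proof. ∎
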